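# Richardson extrapolation to any order for stochastic parabolic equations in bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multilinear finite element approximations of linear stochastic parabolic PDEs with gradient noise are shown to have expansions of every order in the square of the mesh parameter $h$. This holds in smooth domains and Lipschitz polytopes of any dimension, with Dirichlet or natural boundary conditions and without compatibility conditions. The coefficients may be random and merely measurable in time. A single family of graded meshes with $O(h^{-d})$ nodes serves all equations and all orders. For sufficiently smooth coefficients and data, Richardson extrapolation therefore gives any prescribed rate of convergence in the energy norm, up to the boundary.

## 1. Introduction

This paper concerns spatial discretisations of the linear stochastic parabolic equation (2.1) below in a bounded domain of $\mathbb R^d$. A typical example is the Zakai equation for a signal which is absorbed at the boundary. Its coefficients may depend on the observations, and correlation between the signal and observation noises puts the gradient of the solution into the stochastic integral.

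Richardson's method [27] increases the order of a scheme by combining its outputs for several values of $h$. It requires an expansion of the error in powers of $h$. For stochastic PDEs, Gyöngy and Krylov [12] proved such expansions for finite differences, and degenerate equations are treated in [14] and [11]. The closest work to ours is that of Gyöngy and Millet [13], who obtained expansions of any order for finite elements. All these results are for equations in the whole space, discretised on uniform lattices.

A boundary destroys the smoothness on which those proofs rest. Unless the noise satisfies compatibility conditions (see [9], [8]), derivatives of the solution blow up at the boundary even for smooth data [18]. Krylov [19] showed that for
$$du=u_{xx}\,dt+\sqrt{2-\lambda}\,u_x\,dW,\qquad x>0,\qquad u_t(0)=0,$$
the Hölder exponent at $x=0$ becomes arbitrarily small as $\lambda\downarrow0$; see also [10]. Gerencsér and Gyöngy [11] point out that the Dirichlet problem has no approximation theory in the generality needed for filtering. Reisinger and Wang [26] list its numerical analysis as an open question, even on a half-line. Reisinger [25] tested coordinate stretching numerically. Recent finite element results in domains include maximal regularity estimates on quasi-uniform meshes [2], and a rate below $1/2$ for Navier–Stokes equations with transport noise [21].

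Our main result, Theorem 2.2, states that the ordinary Galerkin approximation by multilinear elements has an expansion in $h^2$ of any order, provided the mesh is suitably graded. The remainder is estimated in the energy norm over the whole domain. By Corollary 2.3, a mixture of $k+1$ approximations, each with $O(h^{-d})$ unknowns and each post-processed by a local interpolation, has error $O(h^{2k+2})$. Neither the meshes nor the weights in the mixture depend on the equation or on the singular exponents of its solution.

For deterministic problems there are expansions for smooth solutions [4], local expansions [1], and results for plane domains with corners [5], [15], [24]. We know of no earlier expansion of arbitrary order in a general polyhedron, even for the heat equation.

The proof has three parts.

1. We solve the equation with a free term $dq$, where $q$ is a martingale plus a process with slightly more than half a time derivative. We also gain a small fraction of a spatial derivative over the energy estimate.
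2. We differentiate the solution arbitrarily often along Lipschitz vector fields tangent to the faces of a coarse partition of the domain. The Jacobians of their flows are discontinuous, which produces exactly such terms $dq$.
3. We expand the consistency error. On our meshes its coefficients grow more slowly than every negative power of the distance to the faces, so the small gain of regularity absorbs them at all orders.

Several tools are borrowed. Substitutions which are flat at the endpoints come from the quadrature rule of Iri, Moriguti and Takasawa [16]. Tangential difference quotients are classical, and anisotropic weighted regularity for elliptic problems in polyhedra is developed in [7]. For half time derivatives in parabolic problems see Kaplan [17]. The small gain of regularity is a perturbation argument in the manner of Meyers and Sneiberg; a related use for stochastic equations is in [3]. Post-processing by interpolation is standard in finite element extrapolation.

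We treat only linear equations and do not discretise time. The meshes are strongly anisotropic, and we do not study rounding errors.

We end with some notation. We write $D_i=\partial/\partial x_i$ for $1\le i\le d$, and $D_0$ for the identity. Unless a sum is displayed or the indices are fixed, repeated indices $i,j$ are summed from $0$ to $d$, and $\rho$ from $1$ to $\infty$. The inner product of $L_2(D)$ is $(\cdot,\cdot)$. The norm of $H^s(D)$ is $|\cdot|_s$, also for $l_2$-valued functions. For a separable Hilbert space $U$, we let $\mathbb L(U)$ be the space of predictable $U$-valued processes with $E\int_0^T|w_t|_U^2\,dt<\infty$. Constants $N$ may change from line to line, and never depend on $h$ or on the data. The symbol $O(h^\infty)$ means $O(h^n)$ for every $n$.

## 2. Framework and main results

Let $(\Omega,\mathcal F,(\mathcal F_t),P)$ satisfy the usual conditions and carry independent $\mathcal F_t$-Wiener processes $W^\rho$. Let $D\subset\mathbb R^d$ be a bounded Lipschitz domain. Let $V$ be $H^1_0(D)$ (Dirichlet condition) or $H^1(D)$ (natural boundary condition). On $[0,T]$ consider
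$$du_t=(L_tu_t+f_t)\,dt+(M^\rho_tu_t+g^\rho_t)\,dW^\rho_t,\qquad u_0=\psi,\tag{2.1}$$
where
$$\langle L_tv,\varphi\rangle=-(a^{ij}_tD_jv,D_i\varphi),\qquad M_t^\rho v=\sigma_t^{j\rho}D_jv,\qquad v,\varphi\in V.$$
The lower order terms are those with $i=0$ or $j=0$. Put $Q=[0,1]^d$, and fix an integer $m\ge1$ and constants $K,\kappa>0$.

**Assumption 2.1.** The set $\bar D$ is a union of finitely many *blocks* $B=\Phi_B(Q)$. Each $\Phi_B$ is one-to-one and $C^\infty$ on $Q$, with nonvanishing Jacobian. Two different blocks $B,B'$ are disjoint or meet in a common proper face, on which $\Phi_{B'}^{-1}\circ\Phi_B$ is an isometry between faces of $Q$. The boundary $\partial D$ is a union of faces.

Every bounded $C^\infty$ domain and every Lipschitz polytope has such a decomposition; see Section 7.

**Assumption 2.2.** The real functions $a^{ij}$ and the $l_2$-valued functions $\sigma^j=(\sigma^{j\rho})$ are measurable with respect to the product of the predictable and Borel $\sigma$-algebras. In the interior of each block, their derivatives in $x$ of orders $0,\dots,m$ are bounded by $K$.

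**Assumption 2.3.** The initial value $\psi$ is $\mathcal F_0$-measurable, $f$ and $g$ are predictable, and
$$\mathcal K_m^2:=\sum_B E\Big(|\psi|^2_{H^m(B)}+\int_0^T\big(|f_t|^2_{H^m(B)}+|g_t|^2_{H^m(B)}\big)\,dt\Big)<\infty .$$

**Assumption 2.4.** For all $z\in\mathbb R^d$ and all values of the arguments,
$$\sum_{i,j=1}^d(2a^{ij}-\sigma^{i\rho}\sigma^{j\rho})z_iz_j\ge\kappa|z|^2.$$

None of $\psi,f,g,\sigma$ is required to satisfy a boundary condition, and coefficients and data may jump between blocks. Assumptions 2.2 and 2.4 give
$$2\langle L_tv,v\rangle+|M_tv|_0^2\le-\tfrac\kappa2|v|_1^2+N|v|_0^2,\qquad v\in V.\tag{2.2}$$
We use the following classical result [20].

**Theorem 2.1.** *Let $\mathcal V\subset\mathcal H\subset\mathcal V^*$ be a Gelfand triple of separable Hilbert spaces. Let $L_t:\mathcal V\to\mathcal V^*$ and $M_t:\mathcal V\to l_2(\mathcal H)$ be predictable, uniformly bounded linear operators such that, for some $\kappa'>0$,*
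$$2\langle L_tv,v\rangle+|M_tv|^2\le-\kappa'|v|_{\mathcal V}^2+K'|v|_{\mathcal H}^2.$$
*Let $\psi\in L_2(\Omega,\mathcal F_0;\mathcal H)$, $f\in\mathbb L(\mathcal V^*)$ and $g\in\mathbb L(l_2(\mathcal H))$. Then (2.1) has a unique $\mathcal H$-continuous solution in $\mathbb L(\mathcal V)$, and*
$$E\sup_{t\le T}|u_t|^2_{\mathcal H}+\|u\|^2_{\mathbb L(\mathcal V)}\le N\big(E|\psi|^2_{\mathcal H}+\|f\|^2_{\mathbb L(\mathcal V^*)}+\|g\|^2_{\mathbb L(l_2(\mathcal H))}\big).$$
*Here $N$ depends only on $\kappa'$, $K'$, $T$ and the bounds of the operators.*

Set
$$|||w|||^2=E\sup_{t\le T}|w_t|_0^2+E\int_0^T|w_t|_1^2\,dt,$$
$$\mathcal G_t(w,\varphi)=(w_t,\varphi)+\int_0^t(a_r^{ij}D_jw_r,D_i\varphi)\,dr-\int_0^t(\sigma_r^{j\rho}D_jw_r,\varphi)\,dW^\rho_r .$$

**Definition 2.1.** Let $V'$ be a closed subspace of $V$. A *$V'$-solution* of (2.1) is a continuous adapted $L_2$-valued process $w\in\mathbb L(V')$ such that, for each $\varphi\in V'$, almost surely for all $t$,
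$$\mathcal G_t(w,\varphi)=(\psi,\varphi)+\int_0^t(f_r,\varphi)\,dr+\int_0^t(g^\rho_r,\varphi)\,dW^\rho_r.$$

By Theorem 2.1 there is exactly one $V'$-solution. We denote the $V$-solution by $u$.

The meshes are determined by a function $\gamma$ of one variable. For $y$ in an open unit cube of any dimension, let $\delta(y)$ be the distance from $y$ to the boundary. Call a smooth function on the open cube *moderate* if it and each of its derivatives is bounded by a constant times some power of $1/\delta$.

**Assumption 2.5.** The function $\gamma$ is an increasing homeomorphism of $[0,1]$, smooth in $(0,1)$, with $\gamma'>0$ there and $\gamma(1-y)=1-\gamma(y)$. Moreover:

1. $\gamma(y)=O(y^n)$ as $y\downarrow0$, for every $n$;
2. $\beta:=\gamma'/(\gamma(1-\gamma))$ and $1/\beta$ are moderate, and $|\gamma''/\gamma'|\le N\delta^{-2}$.

One example is $\gamma(y)=e^{-1/y}/(e^{-1/y}+e^{-1/(1-y)})$.

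On each block we use coordinates $\xi\in Q$ and $y\in Q$, defined by
$$x=\Phi_B(\xi),\qquad \xi_i=\gamma(y_i).$$
A function keeps its name in all three coordinate systems. For $1/h\in\mathbb N$, the uniform grid of step $h$ in $y$ divides each block into *cells*. By the symmetry of $\gamma$, the grids of neighbouring blocks match. Let $\mathbb G_h$ be the set of nodes, which has $O(h^{-d})$ elements. Let $V_h$ consist of the continuous functions in $V$ which are multilinear in $\xi$ on each cell. The *finite element approximation* $u^h$ is the $V_h$-solution of (2.1). It solves a finite system of linear SDEs.

To obtain high accuracy between the nodes we interpolate. Fix an integer $k\ge0$ and let $h\le(2k+4)^{-2}$. In one dimension, call the $y$-interval $[jh,(j+1)h]$ *inner* if it lies in $[\sqrt h,1-\sqrt h]$. On an inner interval, let $R_h\varphi$ be the polynomial in $y$ of degree at most $2k+3$ which agrees with $\varphi$ at
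$$y=(j-k-1)h,\ \dots,\ (j+k+2)h.$$
On the other intervals let $R_h\varphi=\varphi$. For $\varphi\in V_h$, define $R_h\varphi$ by applying this operation in each variable on each block.

**Theorem 2.2.** *Let $k\ge0$, and let Assumptions 2.1–2.5 hold with $m\ge2k+d+4$. There are continuous adapted $L_2$-valued processes $v^{(0)}=u,v^{(1)},\dots,v^{(k)}$ in $\mathbb L(V)$, independent of $h$, such that*
$$\Big|\Big|\Big|R_hu^h-\sum_{n=0}^kh^{2n}v^{(n)}\Big|\Big|\Big|\le Nh^{2k+2}\mathcal K_m\tag{2.3}$$
*whenever $1/h\in\mathbb N$ and $h\le(2k+4)^{-2}$. The constant $N$ depends only on $k,m,\kappa,K,T,\gamma$ and the block decomposition of $D$.*

Let $c_0,\dots,c_k$ solve the Vandermonde system
$$\sum_{j=0}^kc_j=1,\qquad\sum_{j=0}^kc_j4^{-jn}=0\quad(1\le n\le k).$$

**Corollary 2.3.** *Let the assumptions of Theorem 2.2 hold.*

(i) *The mixture $\bar u^h=\sum_{j=0}^kc_jR_{h/2^j}u^{h/2^j}$ satisfies*
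$$E\sup_{t\le T}|\bar u^h_t-u_t|_0^2+E\int_0^T|\bar u_t^h-u_t|_1^2\,dt\le Nh^{4k+4}\mathcal K_m^2 .$$

(ii) *Suppose $m\ge2k+3d+4$, and let $G$ be a compact subset of the union of the interiors of the blocks. Then, for $h\le(2k+2d+4)^{-2}$ and with $N$ depending also on $G$,*
$$E\sup_{t\le T}\max_{x\in G\cap\mathbb G_h}\Big|\sum_{j=0}^kc_ju_t^{h/2^j}(x)-u_t(x)\Big|^2\le Nh^{4k+4}\mathcal K_m^2 .$$

**Remark 2.1.** Part 1 of Assumption 2.5 is necessary if one grading is to serve all orders. Take $D=(0,1)$ as a single block, $V=H^1_0$ and $\psi=1$. The function $\bar u^h_0$ is affine on $[0,\gamma(2^{-k}h)]$ and vanishes at $0$. Hence $|\bar u_0^h-u_0|_0^2\ge\gamma(2^{-k}h)/4$.

## 3. Preliminaries

Assumptions 2.1–2.5 are in force from now on.

We need the following facts about a bounded Lipschitz domain; see [22, Chapter 3 and Appendix B] and [6]. Let $\tilde H^s(D)$ be the closure of $C_0^\infty(D)$ in $H^s(\mathbb R^d)$. It consists of the elements of $H^s(\mathbb R^d)$ supported in $\bar D$, its dual is $H^{-s}(D)$, and it equals $H^s(D)$ for $0\le s<1/2$. Both $H^s(D)$ and $\tilde H^s(D)$ are interpolation scales. Applied to the blocks, these facts show that for $0\le s<1/2$ the space $H^s(D)$ is the direct sum of the spaces $H^s(B)$. In particular, blockwise Lipschitz functions, real or $l_2$-valued, are multipliers on it.

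Fix an integer $n_0>1+d/2$. Let $Y=H_0^{n_0}(D)$ if $V=H^1_0(D)$, and $Y=H^{n_0}(D)$ otherwise. Let $\Lambda\ge1$ be the self-adjoint operator in $L_2$ such that $\Lambda^{n_0}$ has domain $Y$ and $|\Lambda^{n_0}v|_0=|v|_{n_0}$. It has an orthonormal basis of eigenfunctions. Let $Y_s$, $s\in\mathbb R$, be the Hilbert scale with norms $\|v\|_s=|\Lambda^sv|_0$, and let $\pi_\lambda$ be the spectral projection onto $\{\Lambda\le\lambda\}$. The facts above and Sobolev's embedding give, for $0\le s\le1/4$,
$$\begin{gathered}Y_{\pm s}=H^{\pm s}(D),\qquad Y_{1-s}\subset H^{1-s}(D),\qquad Y_{n_0}\subset V\cap W^1_\infty(D),\\ Y_{1+s}=\{v\in V: D_iv\in H^s(D)\text{ for all }i\}.\end{gathered}\tag{3.1}$$
It follows that
$$\|L_tv\|_{s-1}+\|M_tv\|_s\le N\|v\|_{1+s},\qquad |s|\le1/4.\tag{3.2}$$
Indeed, for $s\ge0$ we have
$$|(a^{ij}D_jv,D_i\varphi)|\le N\sum_{i,j}|D_jv|_s|D_i\varphi|_{-s}\le N\|v\|_{1+s}\|\varphi\|_{1-s}.$$
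For $s<0$ we let the coefficient multiply the other factor. The operator $M_t$ is treated in the same way.

**Definition 3.1.** Let $U$ be a separable Hilbert space and $0<s\le1/4$. The space $\mathbb S^s(U)$ consists of the processes
$$q_t=p_t+\int_0^tg^\rho_r\,dW_r^\rho,$$
where $p$ is continuous and adapted, $g\in\mathbb L(l_2(U))$, and
$$\|q\|^2_{\mathbb S^s(U)}:=E|p|^2_{H^{1/2+s}(0,T;U)}+\|g\|^2_{\mathbb L(l_2(U))}<\infty.$$

The decomposition is unique. Indeed, as $\tau\downarrow0$ the quantity $\tau^{-1}E\int_0^{T-\tau}|p_{t+\tau}-p_t|^2dt$ tends to $0$, while the same quantity for the stochastic integral tends to $\|g\|^2$. By Sobolev's and Doob's inequalities, $E\sup_t|q_t|_U^2\le N\|q\|^2_{\mathbb S^s(U)}$. A deterministic bounded operator $U\to U'$ maps $\mathbb S^s(U)$ to $\mathbb S^s(U')$ with no larger norm.

**Lemma 3.1.** *There is $s_0\in(0,1/4]$ such that the following holds for $0<s\le s_0$. If $\psi\in L_2(\Omega,\mathcal F_0;Y_s)$, $f\in\mathbb L(Y_{s-1})$ and $g\in\mathbb L(l_2(Y_s))$, then the solution $w$ of (2.1) with these data belongs to $\mathbb L(Y_{1+s})\cap\mathbb S^{s/4}(Y_{s/4})$. Its norm there is at most $N$ times the sum of the norms of the data.*

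*Proof.* For complex $z$ put $L^z_t=\Lambda^zL_t\Lambda^{-z}$ and $M^z_t=\Lambda^zM_t\Lambda^{-z}$. By (3.2), these are uniformly bounded as operators $Y_1\to Y_{-1}$ and $Y_1\to l_2(Y_0)$ for $|\operatorname{Re}z|\le1/4$. Their matrix elements between finite combinations of eigenfunctions are entire in $z$. Cauchy's estimate gives
$$\|L^s_t-L_t\|+\|M^s_t-M_t\|\le Ns,\qquad0\le s\le1/8.$$
So for small $s$ the pair $L^s,M^s$ satisfies (2.2) with $\kappa/4$ in place of $\kappa/2$. Apply Theorem 2.1 to this pair and the data $\Lambda^s\psi,\Lambda^sf,\Lambda^sg$. Applying $\Lambda^{-s}$ to the solution gives $w$, by uniqueness. This proves the bound in $\mathbb L(Y_{1+s})$.

By (3.2), we now have $dw=\bar f\,dt+\bar g^\rho\,dW^\rho$ with $\bar f\in\mathbb L(Y_{s-1})$ and $\bar g\in\mathbb L(l_2(Y_s))$. Normalise the data to have norm one. Put $s'=s/4$ and $p=w-\int\bar g^\rho dW^\rho$. Then
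$$p_{t+\tau}-p_t=\int_t^{t+\tau}\bar f_r\,dr=w_{t+\tau}-w_t-\int_t^{t+\tau}\bar g_r^\rho\,dW_r^\rho .$$
Let $\lambda=\tau^{-1/2}$. Use the first expression on the range of $\pi_\lambda$ and the second on its complement. This gives
$$E\int_0^{T-\tau}\|p_{t+\tau}-p_t\|_{s'}^2\,dt\le N\big(\tau^2\lambda^{2(1+s'-s)}+\lambda^{-2(1+s-s')}+\tau\lambda^{-2(s-s')}\big)\le N\tau^{1+s-s'}.$$
Multiply by $\tau^{-2-2s'}$ and integrate over $\tau\in(0,T)$. The integral converges because $s>3s'$. This bounds the Slobodeckij seminorm of $p$ of order $1/2+s'$. The $L_2$-norm of $p$ is bounded directly from its definition. ∎

**Lemma 3.2.** *Let $A\ge1$ be a self-adjoint operator in $U$ with an orthonormal basis of eigenvectors, and let $0<s\le1/4$. For $p\in H^{1/2+s}(0,T;U)$ there is a function $z$ such that*
$$p_t=p_0+z_t+\int_0^tA^2z_r\,dr$$
*in the dual of the domain of $A$, and*
$$|z|_{H^{1/2+s}(0,T;U)}+|Az|_{L_2(0,T;U)}\le N(s,T)\,|p|_{H^{1/2+s}(0,T;U)}.$$
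*The map $p\mapsto z$ is linear, and $z_t$ depends only on the restriction of $p$ to $[0,t]$.*

*Proof.* Extend $p-p_0$ boundedly to a function $\bar p\in H^{1/2+s}(\mathbb R;U)$ which vanishes for $t<0$. For the component along an eigenvector with eigenvalue $\lambda$, put
$$z_t=\bar p_t-\lambda^2\int_{-\infty}^te^{-\lambda^2(t-r)}\bar p_r\,dr .$$
This solves the equation. The Fourier multiplier of the map $\bar p\mapsto z$ is $i\tau/(i\tau+\lambda^2)$, whose modulus is at most $\min(1,|\tau|^{1/2}/\lambda)$. Plancherel's theorem gives the estimate. ∎

For a continuous $L_2$-valued process $q$ and for $F=(F^0,\dots,F^d)$, write
$$[q,F]_t(\varphi)=(q_t,\varphi)+\int_0^t(F_r^i,D_i\varphi)\,dr.$$
We consider the problem of finding a continuous adapted $L_2$-valued process $w\in\mathbb L(V)$ with
$$\mathcal G_t(w,\varphi)=[q,F]_t(\varphi),\qquad\varphi\in V.\tag{3.3}$$
Equation (2.1) is the case $F=0$, $q_t=\psi+\int_0^tf_r\,dr+\int_0^tg_r^\rho\,dW_r^\rho$.

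**Theorem 3.3.** (i) *Let $0<s\le s_0$, $q\in\mathbb S^s(H^s)$ and $F^i\in\mathbb L(H^s)$. Then (3.3) has a unique solution, and*
$$\|w\|_{\mathbb L(Y_{1+s})}+\|w\|_{\mathbb S^{s/4}(H^{s/4})}\le N\big(\|q\|_{\mathbb S^s(H^s)}+\|F\|_{\mathbb L(H^s)}\big).$$

(ii) *Let $0<s\le1/4$, $q\in\mathbb S^s(L_2)$ and $F^i\in\mathbb L(L_2)$. If a continuous adapted process $e\in\mathbb L(V_h)$ satisfies (3.3) for all $\varphi\in V_h$, then*
$$|||e|||\le N\big(\|q\|_{\mathbb S^s(L_2)}+\|F\|_{\mathbb L(L_2)}\big).$$

*Proof.* (i) Uniqueness follows from Theorem 2.1. Write $q=p+\int g^\rho dW^\rho$, and apply Lemma 3.2 to the paths of $p$, with $U=Y_s$ and $A=\Lambda$. We get an adapted process $z$, bounded in $\mathbb L(Y_{1+s})\cap\mathbb S^s(Y_s)$. A process $w$ solves (3.3) exactly when $w-z$ solves (2.1) with initial value $p_0$ and free terms
$$\Lambda^2z+Lz+(F^i,D_i\,\cdot\,)\in\mathbb L(Y_{s-1}),\qquad g+Mz\in\mathbb L(l_2(Y_s)).$$
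Lemma 3.1 now gives the assertion.

(ii) We may replace $q$ by its $L_2$-projection onto $V_h$. Apply Lemma 3.2 with $U=V_h$, carrying the $L_2$-norm, and with $A$ defined by $|A\varphi|_0=|\varphi|_1$. Then $|||z|||\le N\|q\|_{\mathbb S^s(L_2)}$. As in (i), $e-z$ solves an equation of the form (2.1) in $V_h$. We apply Theorem 2.1 to it, with the $H^1$- and $L_2$-norms on $V_h$. None of the constants depends on $V_h$. ∎

## 4. Regularity along the faces

On each block let
$$\partial_i=\partial/\partial\xi_i,\qquad X_i=\xi_i(1-\xi_i)\partial_i\qquad(1\le i\le d,\text{ no summation}),$$
and let $\partial_0$ be the identity. The fields $X_i$ commute. For an integer $l\ge0$ and $\mu\ge0$, let $H^{l,\mu}$ be the space of $f\in L_2(D)$ with
$$|f|^2_{l,\mu}:=\sum_B\sum_{|\alpha|\le l}|X^\alpha(f\circ\Phi_B)|^2_{H^\mu((0,1)^d)}<\infty .$$
From now on $s,s',s_1$ denote numbers in $(0,1/4]$.

The commutator of $\partial_i$ and $X_i$ is $(1-2\xi_i)\partial_i$. Therefore the three norms
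$$|w|_{l,1+s},\qquad\sum_{j=0}^d|\partial_jw|_{l,s},\qquad\sum_{j=0}^d|D_jw|_{l,s}$$
are equivalent. Functions with blockwise bounded derivatives up to order $l+1$ are multipliers on $H^{l,s}$. We define spaces of solutions and of data by
$$\mathbb W^{l,s}=\mathbb L(V\cap H^{l,1+s})\cap\mathbb S^s(H^{l,s}),\qquad\mathbb D^{l,s}=\mathbb S^s(H^{l,s})\times\mathbb L(H^{l,s})^{d+1}.$$
They become larger as $l$ or $s$ decreases.

**Lemma 4.1.** *For each block $B$ and $1\le i\le d$ there is a continuous vector field $Z$ on $\bar D$ which equals $X_i$ on $B$, and which on every block is a combination of $X_1,\dots,X_d$ with smooth coefficients. Its flow $T_\theta$ is a smooth diffeomorphism of each block, and composition with $T_\theta$ preserves $V$.*

*Proof.* Let $e$ be an oriented edge of the block decomposition. In a block containing $e$, use a symmetry of $Q$ to arrange that $e=\{\xi_2=\dots=\xi_d=0\}$, oriented by $\xi_1$. There put
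$$Z_e=\prod_{j\ge2}(1-\xi_j)\,X_1.$$
On the other blocks put $Z_e=0$. This field is tangent to every face. It vanishes on the faces which do not contain $e$. On a face containing $e$ it is given by the same formula in the coordinates of that face. Hence it is continuous.

Let $Z$ be the sum of the $Z_e$ over the $2^{d-1}$ edges of $B$ parallel to the $i$th axis, oriented by $\xi_i$. Then $Z=X_i$ on $B$. The flows of $Z$ on the blocks preserve all faces and agree on common faces. So $T_\theta$ is a homeomorphism of $D$, and both $T_\theta$ and $T_{-\theta}$ are locally Lipschitz with bounded gradient. Such maps preserve $H^1(D)$ and $H_0^1(D)$. ∎

**Theorem 4.2.** *Let $0\le l\le m-1$. For every $s$ there is $s'$ such that the solution map $(q,F)\mapsto w$ of (3.3) is bounded from $\mathbb D^{l,s}$ to $\mathbb W^{l,s'}$.*

*Proof.* For $l=0$ this is Theorem 3.3(i), in view of (3.1). Let $l\ge1$, and suppose the assertion holds for $l-1$. Take $(q,F)\in\mathbb D^{l,s}$. Then $w\in\mathbb W^{l-1,s_1}$ for some $s_1\le s$.

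Let $Z$ be one of the fields of Lemma 4.1. Put $w^\theta=w\circ T_\theta$ and $J_\theta=\det DT_\theta$. Let $\Theta_\theta$ be the $(d+1)\times(d+1)$ block diagonal matrix with entries $1$ and $(DT_\theta)^{-1}$, and set
$$a_\theta=J_\theta\Theta_\theta(a\circ T_\theta)\Theta_\theta^{\top},\qquad\sigma_\theta=J_\theta\Theta_\theta(\sigma\circ T_\theta),\qquad F_\theta=J_\theta\Theta_\theta(F\circ T_\theta).$$
Test (3.3) with $\varphi\circ T_{-\theta}$ and change variables. This gives
$$(J_\theta w_t^\theta,\varphi)+\int_0^t(a_\theta^{ij}D_jw^\theta,D_i\varphi)\,dr-\int_0^t(\sigma_\theta^{j\rho}D_jw^\theta,\varphi)\,dW^\rho_r=[J_\theta\,q\circ T_\theta,F_\theta]_t(\varphi).$$
Consequently $(w^\theta-w)/\theta$ solves (3.3) with the data
$$q^{[\theta]}=\frac1\theta\Big(J_\theta\,q\circ T_\theta-q-(J_\theta-1)w^\theta+\int_0^\cdot(\sigma_\theta-\sigma)^{j\rho}D_jw^\theta\,dW^\rho\Big),$$
$$F^{[\theta],i}=\frac1\theta\big(F_\theta^i-F^i-(a_\theta-a)^{ij}D_jw^\theta\big).$$

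We let $\theta\to0$, and denote derivatives at $\theta=0$ by a dot. Composition with $T_\theta$ is uniformly bounded on $H^{s_1}$ and converges strongly to the identity. For $f\in H^{1,s_1}$,
$$\frac{f\circ T_\theta-f}\theta=\int_0^1(Zf)\circ T_{\theta\vartheta}\,d\vartheta\longrightarrow Zf\quad\text{in }H^{s_1}.$$
The quotients $(a_\theta-a)/\theta$ are blockwise Lipschitz uniformly in $\theta$, and they converge uniformly to $\dot a$, because $m\ge2$. By interpolation between $L_2(B)$ and $H^1(B)$, they converge in norm as multipliers on $H^{s_1}$. The same holds for the quotients of $\sigma_\theta$, $J_\theta$ and $\Theta_\theta$. By dominated convergence, $(q^{[\theta]},F^{[\theta]})$ converges in $\mathbb D^{0,s_1}$ to
$$q'=Zq+(\operatorname{div}Z)(q-w)+\int_0^\cdot\dot\sigma^{j\rho}D_jw\,dW^\rho,\qquad F'^{\,i}=\dot F^i-\dot a^{ij}D_jw .$$
Also $(w^\theta-w)/\theta\to Zw$ in $\mathbb L(L_2)$. By the case $l=0$, the process $Zw$ is therefore the solution of (3.3) with data $(q',F')$.

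The functions $\dot a$, $\dot\sigma$ and $\operatorname{div}Z$ have blockwise bounded derivatives up to order $l$. Hence $(q',F')\in\mathbb D^{l-1,s_1}$, with norm at most $N\|(q,F)\|_{\mathbb D^{l,s}}$. The induction hypothesis now bounds $Zw$ in $\mathbb W^{l-1,s'}$ for some $s'\le s_1$.

For smooth $\varphi$ supported inside a block we have $(Zw,\varphi)=(w,Z^*\varphi)$. By the uniqueness in Definition 3.1, the two components of $Zw$ are thus obtained by applying $Z$ to those of $w$. Each $X_i$ on each block is the restriction of one of finitely many fields $Z$. This gives the bound for $w$ in $\mathbb W^{l,s'}$. ∎

## 5. Coefficients of the expansion

Fix $k$ and let $h\le(2k+4)^{-2}$. In this section we mostly work on one block, where measures and $L_p$-norms refer to $d\xi$.

We record some consequences of Assumption 2.5. Since $\partial/\partial y_i=\beta(y_i)X_i$, the fields $X_i$ preserve moderate functions. Moreover, each $\partial_y^\alpha$ is a combination of the $X^{\alpha'}$, $|\alpha'|\le|\alpha|$, with moderate coefficients. From
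$$\gamma'=\beta\gamma(1-\gamma),\qquad\gamma''/\gamma'=\beta'/\beta+(1-2\gamma)\beta\tag{5.1}$$
we see that $\gamma$ and all the ratios $\gamma^{(n)}/\gamma'$, $n\ge1$, are moderate. Part 1 of the assumption gives, for all $n$ and all $\varepsilon>0$,
$$\delta(y)^{-n}\le N\operatorname{dist}(\xi,\partial Q)^{-\varepsilon}.\tag{5.2}$$
It also shows that the layer $\Sigma_h=\{\delta(y)\le2\sqrt h\}$ has measure $|\Sigma_h|=O(h^\infty)$. Since $H^s\subset L_p$ for some $p>2$, Hölder's inequality yields, for every $n$,
$$|\delta^{-n}f|_0\le N|f|_{0,s},\qquad|1_{\Sigma_h}\delta^{-n}f|_0\le O(h^\infty)|f|_{0,s}.\tag{5.3}$$

**Lemma 5.1.** *For every $s$ there is $s'$ such that multiplication by any moderate function $b$ is bounded from $H^{l,s}$ to $H^{l,s'}$.*

*Proof.* By Leibniz's rule we may take $l=0$. Choose a partition of unity $(\chi_n)_{n\ge0}$ on the open cube such that $\operatorname{dist}(\xi,\partial Q)$ is comparable to $2^{-n}$ on the support of $\chi_n$, and $|\nabla_\xi\chi_n|\le N2^n$. By (5.2) and Hölder's inequality, $|\chi_nbf|_0\le N2^{-\varepsilon n}|f|_s$ for some $\varepsilon=\varepsilon(s,d)>0$. Since each $X_ib$ is moderate, the Lipschitz norm of $\chi_nb$ is at most $N4^n$. Hence $|\chi_nbf|_s\le N4^n|f|_s$. By the interpolation inequality, the norms $|\chi_nbf|_{s'}$ decrease geometrically if $s'$ is small. ∎

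Let $\mathcal Z_h$ be the set of points $z\in(h/2)\mathbb Z^d\cap Q$, in the coordinates $y$, with $\delta(z)\ge\sqrt h$. For such $z$ put
$$\Delta_z=\{y:|y-z|_\infty\le(k+2)h\}.$$
Since $(k+2)h\le\sqrt h/2$ and $|\gamma''/\gamma'|\le N\delta^{-2}$,
$$N^{-1}\le\delta(y)/\delta(z)\le N,\qquad N^{-1}\le\gamma'(y_i)/\gamma'(z_i)\le N\qquad\text{for }y\in\Delta_z.\tag{5.4}$$
Write $\langle f\rangle_{l,z}=\max_{|\alpha|\le l}\sup_{\Delta_z}|\partial_y^\alpha f|$. Sobolev's inequality on the cube $\Delta_z$, together with (5.4), gives
$$|\Delta_z|\langle f\rangle^2_{l,z}\le N\sum_{|\alpha|\le l+d}\int_{\Delta_z}|\partial_y^\alpha f|^2\,d\xi.$$
The sets $\Delta_z$ have bounded overlap. Hence (5.3) gives, for every $n$,
$$\sum_{z\in\mathcal Z_h}|\Delta_z|\,\delta(z)^{-n}\langle f\rangle_{l,z}^2\le N|f|_{l+d,s}^2.\tag{5.5}$$

Let $I_h$ denote nodal interpolation by functions which are multilinear in $\xi$ on each cell.

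**Lemma 5.2.** *Fix $i,j\in\{0,\dots,d\}$. There are bilinear differential operators*
$$P_\nu^{ij}(c,f)=\sum_{|\alpha|+|\alpha'|\le2\nu}b_{\nu\alpha\alpha'}\,X^\alpha c\,X^{\alpha'}f,\qquad P_0^{ij}(c,f)=cf,$$
*with moderate coefficients independent of $h$, which have the following property. Let $0\le n\le k$, and let $c$ have derivatives up to order $2n+3$ bounded by $1$. Let $w$ be Lipschitz on $Q$, and let $\varphi$ be continuous and multilinear on each cell. Then*
$$\begin{aligned}\Big|\int_Q\Big(c\,\partial_jI_hw&-\sum_{\nu=0}^nh^{2\nu}P^{ij}_\nu(c,\partial_jw)\Big)\partial_i\varphi\,d\xi\Big|\\&\le\Big(Nh^{2n+2}|\partial_jw|_{2n+d+2,s}+O(h^\infty)|w|_{W^1_\infty}\Big)|\partial_i\varphi|_0 .\end{aligned}\tag{5.6}$$
*This remains true if $c$ and $\varphi$ are $l_2$-valued and their product is the inner product.*

*Proof.* Put $f=\partial_jw$, and let $\Psi$ be the expression in parentheses on the left of (5.6). We may assume that the right-hand side is finite.

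*Step 1: reduction to basis functions.* If $i=0$, let $z$ run over the nodes. If $i\ge1$, let $z$ run over the midpoints, in $y$, of the cell edges parallel to the $i$th axis. Let $\chi_z$ be the product of the one-dimensional hat functions centred at the coordinates of $z$. For $i\ge1$ the $i$th factor is replaced by the indicator of the mesh interval with midpoint $z_i$.

Then $\partial_i\varphi=\sum_z\varphi_z\chi_z$. After an affine scaling of a cell, the $\chi_z$ which do not vanish on it form a fixed linearly independent family. Therefore
$$\sum_z|\varphi_z|^2|\operatorname{supp}\chi_z|\le N|\partial_i\varphi|_0^2.$$
By the Cauchy–Schwarz inequality it suffices to estimate
$$\sum_z|e_z|^2/|\operatorname{supp}\chi_z|,\qquad e_z=\int\Psi\chi_z\,d\xi.\tag{5.7}$$

*Step 2: expansion at the points of $\mathcal Z_h$.* For $z\in\mathcal Z_h$ put $\Gamma=h^d\gamma'(z_1)\cdots\gamma'(z_d)$. By (5.4), $\Gamma$ is comparable to both $|\operatorname{supp}\chi_z|$ and $|\Delta_z|$. Define
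$$\mathcal A_h(c,f)(z)=\Gamma^{-1}\int c\,(\partial_jI_hw)\chi_z\,d\xi,\qquad\mathcal B_hf(z)=\Gamma^{-1}\int f\chi_z\,d\xi .$$
We write these as explicit functions of $h$, with $z$ held fixed. In one variable substitute $y=z+h\eta$, and put
$$\varrho(\eta)=\frac{\gamma'(z+h\eta)}{\gamma'(z)},\qquad\mu(a,b)=\int_a^b\varrho(\eta)\,d\eta .$$
The relevant mesh intervals $[a,b]$ in $\eta$ are either $[-1,0]$ and $[0,1]$, or $[-\frac12,\frac12]$. On such an interval:

- the measure is $d\xi=h\gamma'(z)\varrho(\eta)\,d\eta$;
- the two linear shape functions are $\mu(\eta,b)/\mu(a,b)$ and $\mu(a,\eta)/\mu(a,b)$;
- the $\xi$-derivative of the linear interpolant of $w$ is $\mu(a,b)^{-1}\int_a^b(\partial_\xi w)(z+h\zeta)\varrho(\zeta)\,d\zeta$.

Take products over the $d$ variables. Then $\mathcal A_h(c,f)(z)$ is a finite sum of integrals of the form
$$\int c(z+h\eta)\,f(z+h\zeta)\,\mathsf k(h,z,\eta,\zeta)\,\mathsf m(d\eta,d\zeta).$$
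Here $\mathsf m$ is a fixed finite measure on $[-1,1]^{2d}$, and $\mathsf k$ is a product of factors $\varrho$, $\mu$ and $1/\mu(a,b)$. In particular $\mathcal A_h$ depends on $w$ only through $f$.

These formulas make sense with $h$ replaced by any $h'\in[-h,h]$. They are even in $h'$, because changing the signs of $h',\eta,\zeta$ only reflects the mesh intervals about $z$. At $h'=0$ the value is $c(z)f(z)$.

By (5.4), $\mu(a,b)\ge1/N$, and each $h'$-derivative of $\mathsf k$ is bounded by $N\delta(z)^{-N}$. At $h'=0$ these derivatives are polynomials in $\eta$, $\zeta$ and ratios of derivatives of $\gamma$ to $\gamma'$ at the coordinates of $z$. Taylor's formula therefore gives
$$\mathcal A_h(c,f)(z)=\sum_{\nu=0}^nh^{2\nu}\mathcal A^{(\nu)}(c,f)(z)+O\big(h^{2n+2}\delta(z)^{-N}\langle f\rangle_{2n+2,z}\big).$$
Here $\mathcal A^{(\nu)}$ is a bilinear differential operator of total order at most $2\nu$. Its coefficients are moderate on the whole open cube and do not depend on $h$ or $n$.

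The same argument expands $\mathcal B_hf$, with linear operators $\mathcal B^{(\nu)}$ of order at most $2\nu$, where $\mathcal B^{(0)}$ is the identity. Define recursively
$$P^{ij}_\nu=\mathcal A^{(\nu)}-\sum_{\nu'=1}^\nu\mathcal B^{(\nu')}P^{ij}_{\nu-\nu'} .$$
These operators have the required form. We have
$$\Gamma^{-1}e_z=\mathcal A_h(c,f)(z)-\sum_{\nu=0}^nh^{2\nu}\mathcal B_hP^{ij}_\nu(c,f)(z).$$
Expand $\mathcal B_hP_\nu^{ij}(c,f)$ with a remainder of order $2(n-\nu)+2$. All powers of $h$ up to $h^{2n}$ cancel. The remainders contain derivatives of $c$ and $f$ of order at most $2n+2$. Thus
$$|e_z|\le N\Gamma h^{2n+2}\delta(z)^{-N}\langle f\rangle_{2n+2,z}.$$
By (5.5), the points of $\mathcal Z_h$ contribute at most $Nh^{4n+4}|f|^2_{2n+d+2,s}$ to (5.7).

*Step 3: the layer.* If $z\notin\mathcal Z_h$, then $\operatorname{supp}\chi_z\subset\Sigma_h$. These points contribute at most $N\int_{\Sigma_h}|\Psi|^2d\xi$ to (5.7). We have $|\partial_jI_hw|\le|w|_{W^1_\infty}$. Together with (5.3), this bounds the integral by $O(h^\infty)(|w|^2_{W^1_\infty}+|f|^2_{2n,s})$.

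In the $l_2$-valued case the proof is unchanged, with $e_z,\varphi_z\in l_2$. ∎

We now define the coefficients $v^{(n)}$. Let $m\ge2k+d+4$, and put $J=|\det D\Phi_B|$ on each block. Passing to the coordinates $\xi$ gives
$$J\,a^{ij}D_jv\,D_i\varphi=\tilde a^{ij}\partial_jv\,\partial_i\varphi,\qquad J\,\sigma^{j\rho}D_jv=\tilde\sigma^{j\rho}\partial_jv,$$
where $\tilde a$ and $\tilde\sigma$ have bounded derivatives up to order $m$. For a process $w$, define the pair $\mathcal C_\nu w=(q,F)$ by
$$q_t=J^{-1}\Big(P^{00}_\nu(J,w_t)-\sum_j\int_0^tP_\nu^{0j}(\tilde\sigma_r^{j\rho},\partial_jw_r)\,dW_r^\rho\Big),$$
$$F^iD_i\varphi=J^{-1}\sum_{i,j}P_\nu^{ij}(\tilde a^{ij},\partial_jw)\,\partial_i\varphi\quad\text{for all }\varphi .$$
Then $[\mathcal C_0w]_t(\varphi)=\mathcal G_t(w,\varphi)$. Consider the system
$$v^{(0)}=u,\qquad\sum_{\nu=0}^n[\mathcal C_\nu v^{(n-\nu)}]_t(\varphi)=0,\qquad\varphi\in V,\quad1\le n\le k.\tag{5.8}$$

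**Theorem 5.3.** *There is $s>0$ such that (5.8) has a solution with*
$$\|v^{(n)}\|_{\mathbb W^{m-1-2n,s}}\le N\mathcal K_m,\qquad0\le n\le k.\tag{5.9}$$

*Proof.* When (2.1) is written in the form (3.3), its data have norm at most $N\mathcal K_m$ in $\mathbb D^{m-1,1/4}$. So Theorem 4.2 gives (5.9) for $n=0$.

Let $2\nu\le l\le m-1$. By Lemma 5.1, for every $s$ there is $s'$ such that $\mathcal C_\nu$ is bounded from $\mathbb W^{l,s}$ to $\mathbb D^{l-2\nu,s'}$. Here we use that $J^{-1}P_\nu^{00}(J,\cdot)$ is deterministic and independent of time, so that it acts on the spaces $\mathbb S^s$.

The $n$th equation of (5.8) is problem (3.3) for $v^{(n)}$, with data $-\sum_{\nu=1}^n\mathcal C_\nu v^{(n-\nu)}$. By induction these data are bounded in $\mathbb D^{m-1-2n,s'}$ for some $s'>0$, so Theorem 4.2 applies. The exponent $s$ is decreased only finitely many times. ∎

## 6. Proof of Theorem 2.2

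The bounds (5.9) do not control the values of $v^{(n)}$ at nodes on the faces of the blocks. We therefore smooth before interpolating. Fix $s$ as in Theorem 5.3.

**Lemma 6.1.** *There are linear operators $S_h:L_2\to V\cap W^1_\infty$ such that $|S_hw|_{W^1_\infty}\le Nh^{-N}|w|_0$ and, for $0\le l\le m$,*
$$|S_hw-w|_{l,s/2}\le Nh^{2k+2}|w|_{l+1,s},$$
$$|S_hw-w|_{l,1+s/2}\le Nh^{2k+2}|w|_{l+1,1+s}\qquad\text{if }w\in V.$$

*Proof.* For $\theta\in\mathbb R^d$, let $e^{\theta X}$ be the time-one flow of $\sum_i\theta_iX_i$ on $Q$. It acts on each coordinate separately and fixes the values $0$ and $1$. Take an even function $\phi\in C_0^\infty(-1,1)$ with integral $1$. For $0<\tau\le1$ define, on each block,
$$A_\tau w=\int w\circ e^{\tau\theta X}\prod_{i=1}^d\phi(\theta_i)\,d\theta .$$
The restriction of $A_\tau w$ to a face is given by the same formula in the coordinates of that face. Since $\phi$ is even, the formula is invariant under the isometries of the face. Hence $A_\tau$ is uniformly bounded on $V\cap W^1_\infty$.

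The flows commute with the $X_i$ and are bounded on $H^\mu((0,1)^d)$. Integrating along the flow, and integrating by parts in $\theta$, we get respectively
$$|A_\tau w-w|_{l,\mu}\le N\tau|w|_{l+1,\mu},\qquad|A_\tau w|_{l,\mu}\le N\tau^{-l}|w|_{0,\mu}.$$
By (3.1), $|\pi_\lambda w|_{W^1_\infty}\le N\lambda^{n_0}|w|_0$, and
$$|\pi_\lambda w-w|_{0,\mu}\le N\lambda^{-s/2}|w|_{0,\mu+s/2}.$$
The last estimate holds for $\mu=s/2$, and also for $\mu=1+s/2$ if $w\in V$. Put $S_h=A_\tau\pi_\lambda$, with $\tau=h^{2k+2}$ and $\lambda^{s/2}=\tau^{-m-1}$. The assertions follow from
$$S_hw-w=A_\tau(\pi_\lambda w-w)+(A_\tau w-w).\qquad∎$$

Set $\Pi_h=I_hS_h:L_2\to V_h$. Apply Lemma 5.2 to $S_hw$, with $s/2$ in place of $s$. The factor $O(h^\infty)$ absorbs $h^{-N}$. By (5.3) and Lemma 6.1, we may replace $S_hw$ by $w$ in the terms $P_\nu^{ij}$. Thus, for fixed $i,j$, for $n\le k$ and for $w\in V$,
$$\Big|\int_Q\Big(c\,\partial_j\Pi_hw-\sum_{\nu=0}^nh^{2\nu}P^{ij}_\nu(c,\partial_jw)\Big)\partial_i\varphi\,d\xi\Big|\le Nh^{2n+2}|w|_{2n+d+3,1+s}|\partial_i\varphi|_0.\tag{6.1}$$
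For $j=0$ this holds with $s$ in place of $1+s$, and $w$ need not belong to $V$.

**Lemma 6.2.** *The operator $R_h$ maps $V_h$ into $V$, and*
$$|R_h\varphi|_0\le N|\varphi|_0,\qquad|R_h\varphi|_1\le N|\varphi|_1.$$
*For $0\le n\le k$,*
$$|R_h\Pi_hw-w|_0\le Nh^{2n+2}|w|_{2n+d+3,s},$$
$$|R_h\Pi_hw-w|_1\le Nh^{2n+2}|w|_{2n+d+3,1+s}\qquad\text{if }w\in V.$$

*Proof.* In one dimension $R_h$ preserves nodal values and commutes with the reflection $y\mapsto1-y$. Hence, in $d$ dimensions, the restriction of $R_h\varphi$ to a face is obtained by applying $R_h$ in that face. So $R_h\varphi$ is continuous, and it vanishes on $\partial D$ if $\varphi$ does.

In one dimension, the mesh intervals used for an inner interval have comparable lengths in $\xi$, by (5.4). Also $R_h$ preserves constants. Therefore, for piecewise linear $\varphi$ and $p=2,\infty$,
$$|R_h\varphi|_{L_p}\le N|\varphi|_{L_p},\qquad|\partial_\xi R_h\varphi|_{L_p}\le N|\partial_\xi\varphi|_{L_p}.$$
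Applying this in one variable at a time shows that $R_h$ is bounded on $V_h$ in the norms of $L_2$, $H^1$ and $W^1_\infty$.

Let $v=S_hw$. A cell with a side which is not inner lies in $\Sigma_h$. On the union of these cells, the $H^1$-norm of $R_hI_hv-v$ is at most
$$N|\Sigma_h|^{1/2}|v|_{W^1_\infty}=O(h^\infty)|w|_0.$$

Any other cell has its centre $z$ in $\mathcal Z_h$. On it, $R_hI_hv$ is the tensor product Lagrange interpolant of $v$ in $y$, with nodes in $\Delta_z$. This interpolation is bounded in the supremum norm and reproduces polynomials of degree $2k+3$. Likewise $\partial_{y_i}R_hI_hv$ is the image of $\partial_{y_i}v$ under a linear map which is bounded in the supremum norm and reproduces polynomials of degree $2k+2$. Both bounds are invariant under scaling. Taylor's formula gives, on the cell,
$$|R_hI_hv-v|\le Nh^{2n+2}\langle v\rangle_{2n+2,z},\qquad|\partial_{y_i}(R_hI_hv-v)|\le Nh^{2n+2}\langle\gamma'(y_i)\partial_iv\rangle_{2n+2,z}.$$
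Divide the second inequality by $\gamma'(y_i)$, and use (5.4) and the moderateness of the ratios of derivatives of $\gamma$ to $\gamma'$. We obtain
$$|\partial_i(R_hI_hv-v)|\le Nh^{2n+2}\delta(z)^{-N}\langle\partial_iv\rangle_{2n+2,z},\qquad0\le i\le d.$$
Square, integrate and sum over $z$, using (5.5) with $s/2$ in place of $s$. Lemma 6.1 then completes the proof. ∎

*Proof of Theorem 2.2.* Let $0\le n\le k$. Since $m\ge2k+d+4$,
$$l:=2(k-n)+d+3\le m-1-2n.$$
So (6.1) applies to $v^{(n)}_t$, with $k-n$ in place of $n$. We claim that
$$\mathcal G_t(\Pi_hv^{(n)},\varphi)=\sum_{\nu=0}^{k-n}h^{2\nu}[\mathcal C_\nu v^{(n)}]_t(\varphi)+[q^{n,h},F^{n,h}]_t(\varphi),\qquad\varphi\in V_h,\tag{6.2}$$
where
$$\|q^{n,h}\|_{\mathbb S^s(L_2)}+\|F^{n,h}\|_{\mathbb L(L_2)}\le Nh^{2(k-n)+2}\mathcal K_m.\tag{6.3}$$
To see this, we represent the errors in the three terms of $\mathcal G_t$ by Riesz's theorem.

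- In the first term take $i=j=0$ and $c=J$. The error equals $(\epsilon_hv_t^{(n)},\varphi)$, where $\epsilon_h:H^{l,s}\to L_2$ is a deterministic linear operator with values in $V_h$ and norm at most $Nh^{2(k-n)+2}$. It therefore maps $\mathbb S^s(H^{l,s})$ into $\mathbb S^s(L_2)$ with the same bound.
- In the drift take $c=\tilde a_r^{ij}$. Using the $H^1$ inner product of $V_h$, we write the error in the integrand as $(F^i_r,D_i\varphi)$, with $|F_r|_0\le Nh^{2(k-n)+2}|v_r^{(n)}|_{l,1+s}$.
- In the stochastic integral take $i=0$ and $c=\tilde\sigma^j_r$, and use the $l_2$-valued form of (6.1). The error in the integrand is $(G_r^\rho,\varphi)$, where $G_r\in l_2(V_h)$ and $|G_r|_0$ satisfies the same bound as $|F_r|_0$.

Now (6.2) holds with $q^{n,h}=\epsilon_hv^{(n)}-\int G^\rho dW^\rho$ and $F^{n,h}=F$. Estimate (6.3) follows from (5.9).

Multiply (6.2) by $h^{2n}$ and sum over $n$. By (5.8), the terms containing the operators $\mathcal C_\nu$ add up to $\mathcal G_t(u,\varphi)$. For $\varphi\in V_h$ this equals $\mathcal G_t(u^h,\varphi)$. Thus
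$$e^h:=u^h-\sum_{n=0}^kh^{2n}\Pi_hv^{(n)}$$
satisfies (3.3) for $\varphi\in V_h$, with data $-\sum_nh^{2n}(q^{n,h},F^{n,h})$. Theorem 3.3(ii) and (6.3) give
$$|||e^h|||\le Nh^{2k+2}\mathcal K_m.\tag{6.4}$$
Finally,
$$R_hu^h-\sum_{n=0}^kh^{2n}v^{(n)}=R_he^h+\sum_{n=0}^kh^{2n}\big(R_h\Pi_hv^{(n)}-v^{(n)}\big).$$
By (5.9), both $E\sup_t|v_t^{(n)}|^2_{l,s}$ and $E\int_0^T|v^{(n)}_t|^2_{l,1+s}\,dt$ are at most $N\mathcal K_m^2$. So (2.3) follows from (6.4) and Lemma 6.2. ∎

*Proof of Corollary 2.3.* Part (i) follows from (2.3) and the choice of the $c_j$.

For (ii) we use the preceding proof with $k'=k+d$ in place of $k$. Each node $x\in G$ is a vertex of a cell whose sides in $\xi$ are at least $h/N$. Hence $|e^h_t(x)|\le Nh^{-d/2}|e_t^h|_0$. At the nodes $\Pi_hv^{(n)}=S_hv^{(n)}$, and Sobolev's inequality gives $\sup_G|f|\le N|f|_{d,0}$. From (6.4), Lemma 6.1 and (5.9) we obtain
$$E\sup_{t\le T}\max_{x\in G\cap\mathbb G_h}\Big|u_t^h(x)-\sum_{n=0}^{k'}h^{2n}v_t^{(n)}(x)\Big|^2\le Nh^{4k'+4-d}\mathcal K_m^2,$$
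and also $E\sup_t\sup_G|v_t^{(n)}|^2\le N\mathcal K_m^2$. The terms with $n>k$ can therefore be moved into a remainder of order $h^{2k+2}$. Since $\mathbb G_h\subset\mathbb G_{h/2^j}$, the assertion follows. ∎

## 7. Some examples of domains and gradings

### 7.1. Polytopes

Let $D$ be a Lipschitz polytope, not necessarily convex, and take any triangulation of $\bar D$. Let $\lambda_v$ be the piecewise affine barycentric coordinate of the vertex $v$. For each $d$-simplex $S$ and each vertex $v$ of $S$, put
$$B_{S,v}=\{x\in S:\lambda_v(x)\ge\lambda_w(x)\text{ for all vertices }w\}.$$
The $d$ functions $\lambda_w/\lambda_v$, where $w\ne v$ runs over the vertices of $S$, map $B_{S,v}$ diffeomorphically onto $Q$. The inverse map is
$$\Phi(\xi)=\frac{v+\sum_w\xi_w\,w}{1+\sum_w\xi_w}.$$
These coordinates are restrictions of the global functions $\xi_w=\lambda_w/\max_{w'}\lambda_{w'}$. Together they embed $\bar D$ into a unit cube with one coordinate for each vertex, and each $B_{S,v}$ becomes a face of that cube. So the blocks meet in common faces, and the transition maps are isometries. Each simplex of the triangulation is a union of faces, and hence so is $\partial D$. Thus Assumption 2.1 holds.

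### 7.2. Smooth and curvilinear domains

Suppose $\bar D$ has a finite smooth triangulation, that is, a homeomorphism from a simplicial complex which is a smooth embedding on each closed simplex. Composing it with the maps of Section 7.1 gives Assumption 2.1. Every bounded $C^\infty$ domain has such a triangulation [23, Theorem 10.6]. Interfaces across which the coefficients jump are allowed whenever they are subcomplexes.

### 7.3. Gradings

Put
$$\gamma(y)=\frac{\phi(y)}{\phi(y)+\phi(1-y)},\qquad\text{where }\phi(y)=e^{-1/y}\ \text{ or }\ \phi(y)=e^{-(\log y)^2}.$$
Part 1 of Assumption 2.5 is clear. In the two cases,
$$\beta=\frac1{y^2}+\frac1{(1-y)^2}\qquad\text{and}\qquad\beta=\frac{2|\log y|}y+\frac{2|\log(1-y)|}{1-y}.$$
Both functions are moderate and bounded away from zero, and they satisfy $\beta\le N\delta^{-2}$ and $|\beta'/\beta|\le N/\delta$. Part 2 therefore follows from (5.1).
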